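\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{Gaps in Lusztig $q$-analogues of weight multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the runs of zero coefficients in Lusztig $q$-analogues of weight multiplicities. For every irreducible root system and all dominant weights, two consecutive exponents differ by at most $4$, except in type $E_8$ where they differ by at most $6$. Both constants are attained. In particular, Polo's theorem on arbitrary Kazhdan--Lusztig polynomials has no analogue for the spherical Schubert varieties of affine Grassmannians. For spin weights, and for the stable limits of classical type, the bound drops to $2$.
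\end{abstract}

\section{Introduction}

Let $\lambda$ and $\mu$ be dominant weights of a complex reductive group $G$. The multiplicity of $\mu$ in the simple module $V(\lambda)$ has a $q$-analogue $K_{\lambda,\mu}(q)$, introduced by Lusztig \cite{Lu}, whose coefficients are nonnegative integers. For $G=GL_n$ it is a Kostka--Foulkes polynomial. For $\mu=0$ its exponents are Kostant's generalized exponents, that is, the degrees in which $V(\lambda)$ occurs among the harmonic polynomials on the Lie algebra of $G$ \cite{Ko,He}. In general, its coefficients read from the top down are those of a Kazhdan--Lusztig polynomial of an affine Weyl group \cite{Lu,Ka}. They give the local intersection cohomology of a spherical Schubert variety in the affine Grassmannian of the dual group.

\noindent Little is known about which of these coefficients vanish. Polo \cite{Po} proved that every polynomial with nonnegative integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial of a symmetric group. Such polynomials can therefore contain arbitrarily long runs of zeros; the first run was studied by Gaetz and Gao \cite{GG}. Lusztig $q$-analogues have internal zeros too. For instance, the adjoint representation of $E_8$ gives $q+q^7+q^{11}+\cdots+q^{29}$.

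\noindent The closest earlier result is due to Billey, Konvalinka and Swanson \cite{BKS}. By moves on standard tableaux, they found all the vanishing fake degrees of the reflection groups $G(m,d,n)$. This covers the Kostka--Foulkes polynomials $K_{\lambda,(1^n)}(q)$, which never have two consecutive internal zeros. Fake degrees also govern the generalized exponents of small representations \cite{Br2}. For arbitrary weights, the problem of how long a run of zeros can be seems to have remained open, and we know of no earlier bound independent of the rank.

\bigskip

\noindent In this paper we find the best such bound. We prove that consecutive exponents of $K_{\lambda,\mu}(q)$ differ by at most $4$ when the root system has no component of type $E_8$, and by at most $6$ in all cases (Theorem \ref{th_main}). The value $4$ is attained in types $C_n$ ($n\geq4$), $G_2$, $F_4$ and $E_7$, and the value $6$ in type $E_8$. Thus $1+q^7$ is not the Kazhdan--Lusztig polynomial of any spherical pair. We then return to types $B_n$, $C_n$ and $D_n$, and lower the bound to $2$ when the weights stay away from the hyperplane where the last coordinate vanishes (Theorem \ref{th_two}). This applies to all spin weights and to the stable limits studied in \cite{Le,LS}, and $2$ is again optimal. We do not determine the best constant separately for each root system: types $B_n$ ($n\geq 3$), $C_3$, $D_n$ and $E_6$ are left open in Section 6.

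\noindent The proofs use no combinatorial model. By a theorem of Broer \cite{Br}, $K_{\lambda,\mu}(q)$ counts by degree the generators of a free module of covariants on the Borel subalgebra. Suppose that a long gap occurs, and take $\mu$ maximal with this property. We evaluate the generators lying below the gap at a point $h$ of the Cartan subalgebra. They span a subspace $F(h)$ of the weight space, whose dimension does not drop on the root hyperplanes. No operator of small degree can cross the gap. Hence $F$ is constant along the gradient flows of the invariants of small degree, and is preserved by the elements of small degree of Kirillov's family algebra \cite{Ki}. We deduce that $F(h)$ consists of highest weight vectors, which is absurd. The use of operators that cannot cross a gap is modelled on the familiar consequence of Griffiths transversality that an irreducible variation of Hodge structure has no gap in its Hodge numbers.

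\bigskip

Section 2 collects what we need on covariants and on the operators acting on them. The family $F$ is constructed in Section 3. In Section 4 we prove the general bound, first for the classical root systems and then for the exceptional ones. Section 5 treats spin weights and stable limits.

\section{Background}

\subsection{Lusztig $q$-analogues and their gaps}

Let $R$ be a reduced irreducible root system, with positive roots $R^+$, simple roots $\alpha_1,\dots,\alpha_r$ and Weyl group $W$. We take $G=GL_n$ when $R$ has type $A_{n-1}$, and otherwise we take $G$ simple and simply connected with root system $R$. Let $T\subset B$ be a maximal torus and the Borel subgroup defined by $R^+$. Their Lie algebras are $\ttt\subset\bb=\ttt\oplus\n\subset\g$. We write $\mu\leq\lambda$ when $\lambda-\mu$ is a sum of simple roots, and $\hgt(\lambda-\mu)$ for the number of terms in this sum.

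\noindent Define $\mathcal P_q$ by $\prod_{\alpha\in R^+}(1-qe^\alpha)^{-1}=\sum_\beta\mathcal P_q(\beta)e^\beta$, and let $\rho$ be the half sum of the positive roots. For dominant weights $\mu\leq\lambda$,
\begin{equation}\label{defK}
K_{\lambda,\mu}(q)=\sum_{w\in W}(-1)^{\ell(w)}\mathcal P_q\bigl(w(\lambda+\rho)-\mu-\rho\bigr).
\end{equation}

\begin{definition}
The exponents of a nonzero polynomial $K$ are the integers $k$ such that $q^k$ has a nonzero coefficient in $K$. We denote by $\gap(K)$ the largest difference between two consecutive exponents, with $\gap(K)=0$ for a monomial.
\end{definition}

\noindent\textbf{Remarks:}

\noindent $\mathrm{(i):}$ Suppose that $\lambda-\mu$ involves only the simple roots of a standard Levi subgroup $L$. Then only the Weyl group of $L$ contributes to (\ref{defK}), and $K_{\lambda,\mu}(q)$ is the corresponding polynomial for $L$.

\noindent $\mathrm{(ii):}$ For a reducible root system, $K_{\lambda,\mu}(q)$ is a product over the components. A product of polynomials with nonnegative coefficients and gaps at most $c$ has gap at most $c$. So nothing is lost by taking $R$ irreducible.

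\bigskip

\noindent Fix a nondegenerate invariant form $(\,,\,)$ on $\g$, positive definite on the real span $\ttt_{\mathbb R}$ of the cocharacters. We use it to identify $\ttt$ with $\ttt^*$. In the classical types we write $h=(z_1,\dots,z_n)$ for a point of $\ttt$, and the usual weights $\varepsilon_i:h\mapsto z_i$ are orthonormal.

\noindent From now on $V=V(\lambda)$, and $V_\mu$ is its weight space of weight $\mu$. Endow $V$ with a Hermitian product invariant under the compact real form of $G$ adapted to $T$. Choose root vectors such that $(e_\alpha,e_{-\alpha})=1$ and $e_{-\alpha}$ is the adjoint of $e_\alpha$. For $\alpha\in R^+$ set
\[
\kappa_\alpha=e_{-\alpha}e_\alpha .
\]
On $V_\mu$ this operator is self-adjoint and nonnegative, and it has the same kernel as $e_\alpha$.

\subsection{Covariants on the nilradical}

For any weight $\nu$, dominant or not, let $M_\nu=\bigoplus_kM_\nu^k$ be the graded space of polynomial maps $f:\n\to V$ such that
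\begin{equation}\label{cov}
f(\Ad(b)y)=\nu(b)^{-1}\,b\cdot f(y)\qquad(b\in B).
\end{equation}
Thus $M_\nu=(V\otimes\C[\n]\otimes\C_{-\nu})^B$.

\begin{theorem}[Broer \cite{Br}]\label{th_broer}
If $\mu$ is dominant, the homogeneous bundles on $G/B$ with fibres $S^k(\n^*)\otimes\C_{-\mu}$, $k\geq 0$, have no higher cohomology.
\end{theorem}

\noindent For a $B$-module $E$ one has $H^i(B,V\otimes E)=(V\otimes H^i(G/B,E))^G$, and Bott's theorem computes the Euler characteristic of the bundles above (see \cite{He,Bry}). So for $\mu$ dominant,
\begin{equation}\label{KM}
H^1(B,V\otimes\C[\n]\otimes\C_{-\mu})=0\quad\text{and}\quad K_{\lambda,\mu}(q)=\sum_k\dim M_\mu^k\;q^k .
\end{equation}

\noindent Let $x_i\in\n^*$ be the coordinate along $e_{\alpha_i}$. It satisfies $x_i(\Ad(b)y)=\alpha_i(b)x_i(y)$. For $\beta=\sum m_i\alpha_i\geq0$ put $x^\beta=\prod x_i^{m_i}$. Multiplication by $x^\beta$ embeds $M_{\nu+\beta}$ in $M_\nu$, and its image consists of the elements divisible by $x^\beta$. The set where $x_1\cdots x_r\neq0$ is a single $B$-orbit, formed by the regular nilpotent elements of $\n$. Hence every semi-invariant of $B$ in $\C[\n]$ is a scalar multiple of some $x^\beta$.

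\noindent The next lemma goes back to \cite{Br}. We include its short proof.

\begin{lemma}\label{lem_str}
Suppose that $M_\nu\neq0$.
\begin{enumerate}
\item We have $\nu\leq\lambda$, and the largest degree occurring in $M_\nu$ is $\hgt(\lambda-\nu)$.
\item There is a dominant weight $\nu'$ with $\nu\leq\nu'\leq\lambda$ and $M_\nu=x^{\nu'-\nu}M_{\nu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand an element of $M_\nu^k$ in the root coordinates. By (\ref{cov}), the coefficient of a monomial indexed by positive roots $\beta_1,\dots,\beta_k$ has weight $\nu+\beta_1+\dots+\beta_k$. This gives $\nu\leq\lambda$ and $k\leq\hgt(\lambda-\nu)$. Equality is reached by $x^{\lambda-\nu}v_\lambda$, where $v_\lambda$ is a highest weight vector.

For 2, suppose that $\langle\nu,\alpha_i^\vee\rangle<0$. The hyperplane $x_i=0$ of $\n$ is stable under the minimal parabolic subgroup $P_i$. For $f\in M_\nu$ and $y$ in this hyperplane, set $\phi(p)=p\cdot f(\Ad(p^{-1})y)$ for $p\in P_i$. Then $\phi(pb)=\nu(b)\phi(p)$. The coordinates of $\phi$ are thus sections of a line bundle of negative degree on $P_i/B\simeq\mathbb P^1$, so $f(y)=0$. Hence $M_\nu=x_iM_{\nu+\alpha_i}$. We repeat this step while the weight is not dominant. The process stops by assertion 1.
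\end{proof}

\subsection{Covariants on the Borel subalgebra}\label{sub_op}

Let $\mu$ be dominant. Denote by $\mathcal M$ the graded space of polynomial maps $f:\bb\to V$ which satisfy (\ref{cov}) with $\nu=\mu$. It is a module over $S=\C[\bb/\n]=\C[\ttt]$, since the elements of $S$ are $B$-invariant functions on $\bb$. This module is studied in depth in \cite{GR}. We only need the following facts.

\begin{lemma}\label{lem_free}
\mbox{}
\begin{enumerate}
\item Restriction to $\n$ maps $\mathcal M$ onto $M_\mu$. Any homogeneous lift of a homogeneous basis of $M_\mu$ is an $S$-basis of $\mathcal M$.
\item For $f\in\mathcal M$ and $h\in\ttt$ we have $f(h)\in V_\mu$. If $\alpha\in R^+$ and $\alpha(h)=0$, then $e_\alpha f(h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $\C[\bb]$ by the powers of the ideal of $\n$. The filtration is finite in each degree, and the associated graded $B$-module is $S\otimes\C[\n]$, with trivial action on $S$. By the vanishing in (\ref{KM}), the graded module associated to $\mathcal M$ is $S\otimes M_\mu$. This proves 1. For 2, apply (\ref{cov}) to the elements of $T$ and to $\exp(te_\alpha)$, which fix $h$.
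\end{proof}

\noindent Two kinds of operators act on $\mathcal M$.

\noindent First let $p\in\C[\ttt]^W$ be homogeneous of degree $d+2$. By Chevalley's theorem it extends to a $G$-invariant polynomial on $\g$. The gradient $\nabla p:\g\to\g$ is equivariant, so it maps $\ttt$ to $\ttt$. It maps $\bb$ to $\bb$ because $\Ad(B)\ttt$ is dense in $\bb$. Hence
\[
(\partial_pf)(y)=df_y(\nabla p(y))
\]
defines an operator of degree $d$ on $\mathcal M$. On $\ttt$ it is the derivative along the ordinary gradient of $p$. This vector field is tangent to every root hyperplane, since $p$ is $W$-invariant.

\noindent Next let $\Omega:\g\to U(\g)$ be a $G$-equivariant polynomial map, homogeneous of degree $d$. Then $(\Omega f)(y)=\Omega(y)f(y)$ is again an operator of degree $d$ on $\mathcal M$. Given dual bases $(u_a)$ and $(u^a)$ of $\g$, we shall use
\[
\Omega_m(y)=\sum_a\bigl((\mathrm{ad}\,y)^mu_a\bigr)u^a\qquad(m=2,4).
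\]
For $h\in\ttt$ we have $\Omega_m(h)=\sum_{\alpha\in R}\alpha(h)^me_\alpha e_{-\alpha}$. Thus on $V_\mu$,
\begin{equation}\label{Om}
\Omega_m(h)=\sum_{\alpha\in R^+}\alpha(h)^m\bigl(2\kappa_\alpha+(\mu,\alpha)\bigr).
\end{equation}

\section{The family of subspaces attached to a gap}

\subsection{Critical pairs}

\begin{definition}
Let $c\geq1$ be an integer. A pair of dominant weights $\mu\leq\lambda$ is $c$-critical if $\gap(K_{\lambda,\mu})>c$, while $\gap(K_{\lambda,\nu})\leq c$ for every dominant $\nu$ with $\mu<\nu\leq\lambda$.
\end{definition}

\noindent If $\gap(K_{\lambda,\mu})>c$, then $(\lambda,\nu)$ is $c$-critical for some dominant $\nu$ between $\mu$ and $\lambda$: take $\nu$ maximal with $\gap(K_{\lambda,\nu})>c$. Note also that $\mu\neq\lambda$ for a critical pair, since $K_{\lambda,\lambda}=1$.

\noindent Throughout this section $(\lambda,\mu)$ is $c$-critical. We fix an exponent $k<\hgt(\lambda-\mu)$ of $K_{\lambda,\mu}(q)$ such that
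\begin{equation}\label{zero}
M_\mu^{k+1}=\dots=M_\mu^{k+c}=0,
\end{equation}
and we put $M'=\bigoplus_{d\leq k}M_\mu^d$.

\begin{lemma}\label{lem_div}
No nonzero element of $M'$ is divisible by one of the coordinates $x_i$.
\end{lemma}

\begin{proof}
Such an element lies in $x_iM_{\mu+\alpha_i}$. By Lemma \ref{lem_str}, this subspace of $M_\mu$ equals $x^{\nu-\mu}M_\nu$ for a dominant $\nu$ with $\mu<\nu\leq\lambda$. Consider the set of degrees occurring in it. This set contains an integer at most $k$, and it contains $\hgt(\lambda-\mu)>k$. Its consecutive elements differ by at most $c$, because $\gap(K_{\lambda,\nu})\leq c$. So it meets $\{k+1,\dots,k+c\}$, contrary to (\ref{zero}).
\end{proof}

\noindent Choose homogeneous elements $f_1,\dots,f_s$ of $\mathcal M$ whose restrictions to $\n$ form a basis of $M'$. Here $s\geq1$. Let $\ttt^\circ$ be the set of points of $\ttt$ at which at most one positive root vanishes. It is a connected Zariski open set, and it meets every root hyperplane.

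\begin{lemma}\label{lem_ind}
For every $h\in\ttt^\circ$, the vectors $f_1(h),\dots,f_s(h)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that a nontrivial linear combination $f=\sum a_jf_j$ vanishes at $h$. Let $d$ be the largest degree of an $f_j$ with $a_j\neq0$. The polynomial map $y\mapsto f(h+y)$ on $\n$ has degree $d$, and its term of degree $d$ is
\[
\bar f=\sum_{\deg f_j=d}a_j\,f_j|_{\n},
\]
a nonzero element of $M'$.

By (\ref{cov}), $f$ vanishes on the closure $Z$ of the orbit $\Ad(B)h$. This is an irreducible subvariety of $h+\n$. Its codimension is the number of positive roots vanishing at $h$, which is $0$ or $1$. Codimension $0$ would give $\bar f=0$. So $Z$ is a hypersurface, with an irreducible equation $\varphi(y)=0$, and $\varphi$ divides each coordinate of $f(h+y)$. Hence the term $\bar\varphi$ of highest degree of $\varphi$ divides $\bar f$.

Since $Z$ is $B$-stable, $\varphi$ is a semi-invariant for the affine action of $B$ on $h+\n$. Therefore $\bar\varphi$ is a nonconstant semi-invariant for the linear action on $\n$, and so it is divisible by some $x_i$. This contradicts Lemma \ref{lem_div}.
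\end{proof}

\noindent We thus obtain a morphism from $\ttt^\circ$ to the Grassmannian of $s$-planes in $V_\mu$,
\[
F:h\longmapsto F(h)=\mathrm{span}\bigl(f_1(h),\dots,f_s(h)\bigr).
\]

\subsection{Properties of the family}

\begin{proposition}\label{prop_F}
The morphism $F$ has the following properties.
\begin{enumerate}
\item If $\alpha\in R^+$ and $\alpha(h)=0$, then $e_\alpha F(h)=0$.
\item We have $F(th)=F(h)$ for $t\in\C^*$. The differential of $F$ kills the vector field $\nabla p$, for every homogeneous $p\in\C[\ttt]^W$ with $2\leq\deg p\leq c+2$.
\item We have $\Omega(h)F(h)\subset F(h)$ for every equivariant polynomial map $\Omega:\g\to U(\g)$ which is homogeneous of degree at most $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion 1 follows from Lemma \ref{lem_free}, and $F(th)=F(h)$ because the $f_j$ are homogeneous. By Lemma \ref{lem_free} and (\ref{zero}), every element of $\mathcal M$ of degree at most $k+c$ lies in $Sf_1+\dots+Sf_s$. This applies to the elements $\partial_pf_j$ and $\Omega f_j$. Evaluating them at $h$ gives 2 and 3.
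\end{proof}

\begin{lemma}\label{lem_rig}
Let $A$ be an endomorphism of $V_\mu$.
\begin{enumerate}
\item If $A$ preserves $F(h)$ for all $h$ in a Zariski dense subset of $\ttt^\circ$, then it does so for all $h\in\ttt^\circ$. The characteristic polynomial of $A$ on $F(h)$ is then independent of $h$.
\item If this holds for $A=\kappa_\alpha$, then $e_\alpha F(h)=0$ for all $h\in\ttt^\circ$.
\item It cannot hold for all the $\kappa_\alpha$, $\alpha\in R^+$. Moreover $F$ is not constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $AF(h)\subset F(h)$ is closed. The characteristic polynomial of $A$ on $F(h)$ depends continuously on $h$ and divides that of $A$ on $V_\mu$. It therefore takes finitely many values, and it is constant because $\ttt^\circ$ is connected.

For 2, the operator $\kappa_\alpha$ vanishes on $F(h)$ when $\alpha(h)=0$. So its only eigenvalue on any $F(h)$ is $0$. It is diagonalizable and has the same kernel as $e_\alpha$, whence the claim.

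Finally, $F(h)$ cannot be killed by all the $e_\alpha$ with $\alpha\in R^+$, since $F(h)\neq0$ and $\mu\neq\lambda$. Both statements of 3 follow, the second by assertion 1 of Proposition \ref{prop_F}.
\end{proof}

\begin{example}
Let $\theta$ be the highest root of $E_8$. The pair $(\theta,0)$ is $5$-critical, with $k=1$. Here $V=\g$, we can take $f_1(y)=y$, and $F(h)=\C h$. The homogeneous invariants of degree at most $7$ are multiples of powers of $(h,h)$. Their gradients are radial, in agreement with Proposition \ref{prop_F}.
\end{example}

\section{A bound independent of the rank}

\subsection{The classical root systems}

\begin{proposition}\label{prop_cl}
There is no $2$-critical pair in types $A_{n-1}$ and $B_2$. There is no $4$-critical pair in types $B_n$, $C_n$ and $D_n$.
\end{proposition}

\begin{proof}
Consider the vector fields
\[
\xi_m=\sum_{i=1}^nz_i^{m+1}\frac{\partial}{\partial z_i}=\frac1{m+2}\nabla\bigl(z_1^{m+2}+\dots+z_n^{m+2}\bigr).
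\]
They satisfy $[\xi_a,\xi_b]=(b-a)\xi_{a+b}$. Given a critical pair, the vector fields killed by $dF$ form a Lie algebra. We apply Proposition \ref{prop_F}.

In type $A_{n-1}$ with $c=2$, this Lie algebra contains $\xi_0,\xi_1,\xi_2$, hence every $\xi_m$ with $m\geq0$. In types $B_n$, $C_n$, $D_n$ with $c=4$, it contains $\xi_0,\xi_2,\xi_4$, hence every $\xi_{2m}$. In type $B_2$ with $c=2$, it contains $\xi_0$ and $\xi_2$. In each case a Vandermonde determinant shows that these fields span the tangent space at a general point of $\ttt$. So $F$ is constant, contrary to Lemma \ref{lem_rig}.
\end{proof}

\subsection{The exceptional root systems}

For these root systems we use a single gradient flow for each root length. Set $d=8$ in type $E_8$, and $d=6$ in types $G_2$, $F_4$, $E_6$ and $E_7$. Fix a root $\theta$, long or short, and rescale the form so that $(\theta,\theta)=2$. This multiplies all the $\kappa_\alpha$ by one positive constant. Let $\Sigma$ be the sphere of $\ttt_{\mathbb R}$ centred at $0$ and passing through $\theta$, and put
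\[
p(h)=\sum_{\beta\in W\theta}(\beta,h)^d .
\]

\begin{lemma}\label{lem_max}
The restriction of $p$ to $\Sigma$ has a nondegenerate local maximum at $\theta$.
\end{lemma}

\begin{proof}
For $\beta\in W\theta$ different from $\pm\theta$ we have $(\beta,\theta)\in\{0,1,-1\}$. Let $a$ be the number of $\beta\in W\theta$ with $(\beta,\theta)=1$. For $y\in\ttt_{\mathbb R}$ orthogonal to $\theta$,
\[
p(\theta+y)=2(2^d+a)+\binom d2\sum_{(\beta,\theta)=\pm1}(\beta,y)^2+O(|y|^3).
\]
Indeed the linear terms cancel in the pairs $\{\beta,s_\theta\beta\}$.

The stabilizer of $\theta$ in $W$ is an irreducible Weyl group of rank $r-1$, as the table below shows. So the quadratic sum above is a multiple of $|y|^2$. Each of its $2a$ roots projects to a vector of squared length $3/2$ in $\theta^\perp$. Taking the trace, we see that the sum equals $\frac{3a}{r-1}|y|^2$. On the other hand,
\[
|\theta+y|^d=2^{d/2}\Bigl(1+\frac d4|y|^2+O(|y|^4)\Bigr).
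\]
Hence $p(\theta+y)/|\theta+y|^d$ has a nondegenerate maximum at $y=0$ provided that
\[
\frac{3a(d-1)}{r-1}<2^d+a .
\]
This inequality holds in each case:
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
R & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\text{stabilizer of }\theta & A_1 & B_3\text{ or }C_3 & A_5 & D_6 & E_7\\
a & 2 & 8 & 20 & 32 & 56\\
3a(d-1)/(r-1) & 30 & 40 & 60 & 80 & 168\\
2^d+a & 66 & 72 & 84 & 96 & 312\\ \hline
\end{array}
\]
The lemma follows.
\end{proof}

\begin{proposition}\label{prop_ex}
There is no $4$-critical pair in types $G_2$, $F_4$, $E_6$ and $E_7$. There is no $6$-critical pair in type $E_8$.
\end{proposition}

\begin{proof}
Suppose that $(\lambda,\mu)$ is $c$-critical with $c=d-2$. Let $\theta$ be a positive root, and keep the notation above. The gradient of $p|_\Sigma$ at $h$ is $\nabla p(h)-\frac d2\,p(h)\,h$. It is tangent to the root hyperplanes, so its flow $h\mapsto h_t$ preserves the set of regular points of $\Sigma$. By Proposition \ref{prop_F}, we have $F(h_t)=F(h)$ for such a point $h$.

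By Lemma \ref{lem_max}, there is a nonempty open set $\mathcal U$ of regular points of $\Sigma$ such that $h_t\to\theta$ as $t\to+\infty$ for all $h\in\mathcal U$. Take $h\in\mathcal U$ and $m\in\{2,4\}$. Since $m\leq c$, the fixed subspace $F(h)=F(h_t)$ is preserved by $\Omega_m(h_t)$ for all $t$. In the limit it is preserved by $\Omega_m(\theta)$. The cone over $\mathcal U$ is open in $\ttt_{\mathbb R}$, hence Zariski dense in $\ttt$. By Lemma \ref{lem_rig}, both $\Omega_2(\theta)$ and $\Omega_4(\theta)$ preserve $F(h)$ for every $h\in\ttt^\circ$.

Put $n_\alpha=\alpha(\theta)=\langle\alpha,\theta^\vee\rangle$. By (\ref{Om}), every $F(h)$ is preserved by
\begin{equation}\label{iso}
\sum_{\alpha\in R^+}(n_\alpha^4-n_\alpha^2)\,\kappa_\alpha .
\end{equation}
We have $n_\theta=2$, and $|n_\alpha|\leq1$ for any other positive root which is not longer than $\theta$. When $\theta$ is long, (\ref{iso}) is therefore $12\kappa_\theta$. So $\kappa_\alpha$ preserves every $F(h)$ for all long $\alpha\in R^+$; in the simply laced types all roots count as long. When $\theta$ is short, (\ref{iso}) is $12\kappa_\theta$ plus a combination of the $\kappa_\alpha$ with $\alpha$ long. Thus all the $\kappa_\alpha$ preserve every $F(h)$, contrary to Lemma \ref{lem_rig}.
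\end{proof}

\subsection{The main theorem}

Define $c(R)$ by the following table.
\[
\begin{array}{|l|c|}
\hline
R & c(R)\\ \hline
A_n,\ B_2 & 2\\
B_n\ (n\geq3),\ C_n\ (n\geq3),\ D_n\ (n\geq4),\ G_2,\ F_4,\ E_6,\ E_7 & 4\\
E_8 & 6\\ \hline
\end{array}
\]

\begin{theorem}\label{th_main}
For all dominant weights $\mu\leq\lambda$ we have
\[
\gap(K_{\lambda,\mu})\leq c(R).
\]
The bound is attained in types $A_n$ $(n\geq3)$, $B_2$, $C_n$ $(n\geq4)$, $G_2$, $F_4$, $E_7$ and $E_8$.
\end{theorem}

\begin{proof}
A larger gap would produce a $c(R)$-critical pair, which Propositions \ref{prop_cl} and \ref{prop_ex} exclude.

When $\theta$ is the highest root, the exponents of $K_{\theta,0}(q)$ are those of $W$ \cite{Ko}. The two smallest are $1,3$ in type $B_2$, they are $1,5$ in types $G_2$, $F_4$ and $E_7$, and they are $1,7$ in type $E_8$. In type $A_3$ we have $K_{(2,2),(1,1,1,1)}(q)=q^2+q^4$. In type $C_4$ we have $K_{\omega_4,0}(q)=q^4+q^8$ \cite[Theorem 7.2]{LL}, where $\omega_i=\varepsilon_1+\dots+\varepsilon_i$. These two examples persist in higher rank by restriction to a Levi subgroup. For instance $K_{\omega_n,\omega_{n-4}}(q)=q^4+q^8$ in type $C_n$.
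\end{proof}

\noindent The interpretations recalled in the introduction give two corollaries.

\begin{corollary}
Suppose that $V(\lambda)$ occurs among the harmonic polynomials on $\g$ in degrees $a$ and $b$, with $a<b$. Then it occurs in at least one of any $c(R)$ consecutive degrees lying between $a$ and $b$.
\end{corollary}

\begin{corollary}
Let $P$ be a Kazhdan--Lusztig polynomial of an affine Weyl group, attached to two elements of maximal length in their double cosets modulo the finite Weyl group. If $P\neq0$, then $\gap(P)\leq6$, and $\gap(P)\leq4$ when there is no component of type $E_8$.
\end{corollary}

\begin{proof}
By \cite{Lu,Ka}, $P(q)=q^{\hgt(\lambda-\mu)}K_{\lambda,\mu}(q^{-1})$ for suitable dominant weights $\mu\leq\lambda$.
\end{proof}

\section{Spin weights and stable limits}

\subsection{A lemma on $\mathfrak{sl}_3$}

In this paragraph $\g=\mathfrak{sl}_3$ and the roots have squared length $2$. We write $(a,b)$ for the weight whose values on the simple coroots are $a$ and $b$. We regard each weight space as a module over the three operators
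\[
t_1=\kappa_{\alpha_1},\qquad t_2=\kappa_{\alpha_2},\qquad t_3=\kappa_{\alpha_1+\alpha_2}.
\]

\begin{theorem}[Millson and Toledano Laredo \cite{MT}]\label{th_MT}
The operators $t_1,t_2,t_3$ act irreducibly on every weight space of every finite dimensional simple $\mathfrak{sl}_3$-module.
\end{theorem}

\begin{lemma}\label{lem_sl3}
Let $a,b,b'$ be nonnegative integers with $b\neq b'$. Let $U\neq0$ be a module over $t_1,t_2,t_3$. Suppose that $U$ is isomorphic to the space of weight $(a,b)$ of a finite dimensional simple module, and also to the space of weight $(a,b')$ of such a module. Then $\dim U=1$, and $t_3=t_1t_2=0$ on $U$.
\end{lemma}

\begin{proof}
Restrict the first simple module to the Levi subalgebra of $\alpha_2$. The interlacing rule shows that the eigenvalues of $t_2$ on $U$ are simple and equal to $j(j+b+1)$, where $j$ runs over an interval of nonnegative integers. The same holds with $b'$. If $\dim U\geq2$, a comparison of the two smallest eigenvalues gives integers $j,j'\geq0$ with
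\[
j(j+b+1)=j'(j'+b'+1)\quad\text{and}\quad 2j+b=2j'+b'.
\]
The pairs $\{j,j+b+1\}$ and $\{j',j'+b'+1\}$ have the same sum and the same product, so $b=b'$. Hence $\dim U=1$.

In the simple module of highest weight $\Lambda=(\Lambda_1,\Lambda_2)$, a dominant weight $\Lambda-m_1\alpha_1-m_2\alpha_2$ with $m_1,m_2\geq0$ has multiplicity $1+\min(m_1,m_2,\Lambda_1,\Lambda_2)$. If $m_1m_2=0$ in one of our two realizations of $U$, then $t_3=t_1t_2=0$ and we are done.

Otherwise both simple modules are symmetric powers of $\C^3$ or of its dual. On a monomial of $S^N\C^3$ with exponents $(a_1,a_2,a_3)$, the operator $E_{ji}E_{ij}$ acts by $a_j(a_i+1)$. So in the first realization, for some $m\geq1$, the triple $(t_1,t_3,t_2)$ is one of
\begin{gather*}
\bigl((m+b)(m+a+b+1),\ m(m+a+b+1),\ m(m+b+1)\bigr),\\
\bigl(m(m+a+1),\ m(m+a+b+1),\ (m+a)(m+a+b+1)\bigr).
\end{gather*}
The same is true in the second realization, with $b'$ in place of $b$ and some $m'\geq 1$ in place of $m$.

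A triple of the first kind has $t_1\geq t_3$, and a triple of the second kind has $t_1\leq t_3$. For both kinds, equality means $b=0$. If our two realizations were of different kinds, we would get $b=b'=0$. So they are of the same kind. But for a given kind and a given $a$, the value of $t_1$ determines $m+b$ or $m$, and then $t_3$ determines $b$. This again gives $b=b'$, a contradiction.
\end{proof}

\subsection{The bound $2$}

Now $R$ has type $B_n$, $C_n$ or $D_n$, and weights are written $\nu=(\nu_1,\dots,\nu_n)$ in the basis $(\varepsilon_i)$.

\begin{theorem}\label{th_two}
Let $\mu\leq\lambda$ be dominant. Suppose that $\nu_n\neq0$ for every dominant weight $\nu$ with $\mu\leq\nu\leq\lambda$. Then $\gap(K_{\lambda,\mu})\leq2$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_cl} we may take $n\geq3$. It suffices to rule out a $2$-critical pair $(\lambda,\mu)$ with $\mu_n\neq0$. For such a pair all the $\mu_i$ are nonzero. For $i\neq j$, write $\kappa^\pm_{ij}$ for the operator $\kappa_\alpha$ attached to the positive root $\alpha$ proportional to $\varepsilon_i\pm\varepsilon_j$. Put
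\[
A_{ij}=\kappa^+_{ij}-\kappa^-_{ij},\qquad S_{ij}=\kappa^+_{ij}+\kappa^-_{ij}.
\]

\noindent\emph{Step 1: operators preserving $F$.} Let $\Omega$ be an equivariant quadratic map, and write $\Omega(h)=\sum_{i\leq j}z_iz_j\Omega^{ij}$ on $\ttt$. We claim that each $\Omega^{ij}$ preserves every $F(h)$.

Take $h$ such that the $z_i^2$ are nonzero and distinct. By Proposition \ref{prop_F}, $F$ is constant, for small $t$, on the integral curve $z_i(t)=z_i(1-2tz_i^2)^{-1/2}$ of $\xi_2$. So $\sum z_i(t)z_j(t)\Omega^{ij}$ preserves $F(h)$. The functions $z_i(t)z_j(t)$, $i\leq j$, are linearly independent. Indeed, continuation around $t=1/(2z_i^2)$ changes the sign of $z_i(t)$ only. The products with $i<j$ thus transform by distinct nontrivial characters, while the squares are rational functions with distinct poles. The claim follows for these $h$, and then for all $h$ by Lemma \ref{lem_rig}.

Taking $\Omega=\Omega_2$ and using (\ref{Om}), we see that $A_{ij}$ preserves every $F(h)$. In type $B_n$, so does
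\begin{equation}\label{Bi}
\kappa_{\varepsilon_i}+\sum_{j\neq i}S_{ij}.
\end{equation}
In type $C_n$ we also take $\Omega(y)=\sum_a(yu_ay)u^a$, where $yu_ay\in\mathfrak{sp}_{2n}$ is a product of matrices. The coefficient of $z_i^2$ acts on $V_\mu$ as $-2\kappa_{2\varepsilon_i}$ plus a scalar. By Lemma \ref{lem_rig}, $\kappa_{2\varepsilon_i}$ kills every $F(h)$.

When $z_i=z_j$, the operator $A_{ij}$ agrees with $\kappa^+_{ij}$ on $F(h)$, so its eigenvalues there are nonnegative. When $z_i=-z_j$, it agrees with $-\kappa^-_{ij}$, and they are nonpositive. These eigenvalues do not depend on $h$, and $A_{ij}$ is self-adjoint. Hence $A_{ij}$ kills every $F(h)$.

Let $N\subset V_\mu$ be the common kernel of all the $A_{ij}$ and, in type $C_n$, of all the $\kappa_{2\varepsilon_i}$. We have shown that $F(h)\subset N$ for all $h\in\ttt^\circ$.

\medskip

\noindent\emph{Step 2: $N$ is stable under the $\kappa^\pm_{ij}$.} Let $\mathfrak l$ be a semisimple subalgebra spanned by root vectors and coroots. On $V_\mu$ its Casimir element is $2\sum\kappa_\alpha$ plus a scalar, the sum running over the positive roots of $\mathfrak l$. This sum therefore commutes with each of its terms.

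For distinct $i,j,k$ and signs $\sigma,\tau$, the roots $\varepsilon_i+\sigma\varepsilon_j$ and $\varepsilon_i+\tau\varepsilon_k$ generate a subalgebra $\mathfrak{sl}_3$. We get
\[
[\kappa^\sigma_{ij},\kappa^\tau_{ik}]=[\kappa^\tau_{ik},\kappa^{-\sigma\tau}_{jk}].
\]
Multiplying by $\sigma$ and summing over the signs gives $[A_{ij},S_{ik}]=-[A_{ik},A_{jk}]$. So for $v\in N$, the vector $S_{ik}v$ is killed by $A_{ij}$, and likewise by $A_{jk}$. It is also killed by the operators defining $N$ which involve neither $i$ nor $k$, since these commute with $S_{ik}$.

There remain $A_{ik}$ and, in type $C_n$, $\kappa_{2\varepsilon_i}$ and $\kappa_{2\varepsilon_k}$. They commute with the Casimir element of the subalgebra generated by the root vectors of $\pm\varepsilon_i\pm\varepsilon_k$. This subalgebra is $\mathfrak{sp}_4$ in type $C_n$ and $\mathfrak{so}_4$ otherwise. Its Casimir element acts on $N$ as $2S_{ik}$ plus a scalar, so these operators kill $S_{ik}v$ too. Thus $S_{ik}N\subset N$. It follows that $\kappa^+_{ik}$ and $\kappa^-_{ik}$ restrict to one and the same self-adjoint operator on $N$, which we call $t_{ik}$.

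\medskip

\noindent\emph{Step 3: $t_{ij}=0$ whenever $i<j$ and $i\leq n-2$.} Fix $i<j<k$. The space $N$ is a direct sum of simple modules over $t_{ij},t_{jk},t_{ik}$. Let $U$ be one of them. Consider the two subalgebras $\mathfrak{sl}_3$ with simple roots
\[
(\varepsilon_i-\varepsilon_j,\ \varepsilon_j-\varepsilon_k)\quad\text{and}\quad(\varepsilon_i-\varepsilon_j,\ \varepsilon_j+\varepsilon_k).
\]
For both of them, $(t_1,t_2,t_3)$ acts on $U$ as $(t_{ij},t_{jk},t_{ik})$. The weight $\mu$ restricts to the dominant weights $(\mu_i-\mu_j,\mu_j-\mu_k)$ and $(\mu_i-\mu_j,\mu_j+\mu_k)$, which differ since $\mu_k\neq0$.

For either subalgebra, $V_\mu$ is a direct sum of weight spaces of simple modules. By Theorem \ref{th_MT}, $U$ is isomorphic to one of these summands. So Lemma \ref{lem_sl3} applies: $U$ is a line, on which $t_{ik}=0$ and $t_{ij}t_{jk}=0$. If $t_{jk}=0$ on $U$, then $U$ is killed by $e_{\varepsilon_i-\varepsilon_k}$ and $e_{\varepsilon_j+\varepsilon_k}$. It is then killed by their bracket, a nonzero multiple of $e_{\varepsilon_i+\varepsilon_j}$. Hence $t_{ij}=0$ on $U$ in all cases.

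We conclude that $t_{ij}=t_{ik}=0$ on $N$ for all $i<j<k$, which is the assertion of this step.

\medskip

\noindent\emph{Step 4: reduction to rank two.} Let $i\leq n-2$. By Step 3, $F(h)$ is killed by $e_{\varepsilon_i\pm\varepsilon_j}$ for all $j>i$. In type $C_n$ it is killed by $e_{2\varepsilon_i}$. In type $B_n$, the operator (\ref{Bi}) agrees with $\kappa_{\varepsilon_i}$ on $N$, so $F(h)$ is killed by $e_{\varepsilon_i}$ by Lemma \ref{lem_rig}.

Thus $F(h)$ is killed by the nilradical of the standard parabolic subalgebra whose Levi factor has simple roots $\alpha_{n-1}$ and $\alpha_n$. The vectors of $V$ killed by this nilradical form the simple module generated by $v_\lambda$ under the Levi factor. So $\lambda-\mu$ involves only $\alpha_{n-1}$ and $\alpha_n$. Then $K_{\lambda,\mu}(q)$ is a polynomial of type $B_2$ or $A_1\times A_1$, and its gap is at most $2$ by Theorem \ref{th_main}. This is a contradiction.
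\end{proof}

\noindent Put $|\nu|=\nu_1+\dots+\nu_n$ and $\mathbf 1=(1,\dots,1)$. Let $\lambda$ and $\mu$ be partitions with at most $n$ parts. In types $C_n$ and $D_n$, the polynomial $K_{\lambda+m\mathbf 1,\mu+m\mathbf 1}(q)$ does not depend on the integer $m$ once $m$ is large \cite[\S3.2]{Le}. Its value $\widetilde K_{\lambda,\mu}(q)$ is called the stable limit.

\begin{corollary}\label{cor_st}
Let $\mu\leq\lambda$ be dominant. We have $\gap(K_{\lambda,\mu})\leq2$ in each of the following cases:
\begin{enumerate}
\item $R$ has type $B_n$ or $D_n$, and the coordinates of $\lambda$ lie in $\frac12+\mathbb Z$;
\item $R$ has type $B_n$, $C_n$ or $D_n$, and $\lambda_n>|\lambda|-|\mu|$.
\end{enumerate}
In particular, a stable limit $\widetilde K_{\lambda,\mu}(q)$ never has two consecutive internal zeros.
\end{corollary}

\begin{proof}
Let $\mu\leq\nu\leq\lambda$. In case 1 we have $\nu_n\in\frac12+\mathbb Z$. In case 2, note that the sum of all the coordinates and the sum of the first $n-1$ coordinates are both nonnegative on $R^+$. Hence
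\[
\nu_n=|\nu|-(\nu_1+\dots+\nu_{n-1})\geq|\mu|-(|\lambda|-\lambda_n)>0 .
\]
So Theorem \ref{th_two} applies in both cases. Translation by $m\mathbf 1$ increases $\lambda_n$ and leaves $|\lambda|-|\mu|$ unchanged, which gives the last assertion.
\end{proof}

\noindent\textbf{Remark:} The bound of Corollary \ref{cor_st} is attained for every $n\geq4$. Take $\lambda=(2,2,0,\dots,0)+m\mathbf 1$ and $\mu=(1,1,1,1,0,\dots,0)+m\mathbf 1$, where $m$ is a positive integer, or a positive half-integer in the orthogonal types. The difference $\lambda-\mu$ is supported on a Levi subgroup of type $A_3$, and $K_{\lambda,\mu}(q)=q^2+q^4$.

\section{Question}

Theorem \ref{th_main} gives the best constant for the classical root systems taken together, and for all root systems taken together. For some individual types it may not be sharp. In types $B_n$ ($n\geq3$), $C_3$ and $D_n$, the adjoint representation shows that the largest gap is at least $2$, and we have proved that it is at most $4$. In type $E_6$ it is $3$ or $4$. Are the true values $2$ and $3$? In the classical types, the proof of Theorem \ref{th_two} shows that a gap larger than $2$ must come from a critical pair with $\mu_n=0$. Such pairs exist in type $C_4$, and it would be useful to classify them.

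\end{document}
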